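\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ens}{\mathcal{E}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{Variation Diminishing Factors of Diffusion Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cram\'er's theorem says that the convolution factors of a normal law are normal. We prove a counterpart without translation invariance. If the heat kernel on the real line is a product of two variation diminishing Markov kernels, then both factors are heat kernels, up to a monotone relabelling of the intermediate variable. More generally, the only such factorizations of the transition kernel of a uniformly elliptic diffusion with bounded measurable coefficients are those given by the Chapman--Kolmogorov equation. No regularity or non-degeneracy is required of the factors.

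Examples show that the conclusion fails for reflecting Brownian motion, and for factors which are totally positive only up to a finite order. Among P\'olya frequency densities, it characterizes the normal law.
\end{abstract}

\section{Introduction}

Consider a diffusion on the real line, observed at times $0$ and $1$. Each intermediate time splits its transition kernel into a product of two kernels, neither of which can increase the number of sign changes of a function. The purpose of this paper is to prove that a uniformly elliptic diffusion admits no other splitting of this kind.

Throughout, $Y$ is a solution of
\begin{equation}\label{sde}
dY_t=\sigma(t,Y_t)\,dW_t+b(t,Y_t)\,dt,\qquad 0\le t\le1,
\end{equation}
where $W$ is a Brownian motion and $\sigma,b$ are Borel functions with $\Lambda^{-1}\le\sigma\le\Lambda$ and $|b|\le\Lambda$. In one dimension this equation is well posed in law and its solution is strong Markov (\cite{SV}, Exercise 7.3.3 and Chapter 6). We write $P_{s,t}$ for its transition kernels.

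\begin{definition}
A Markov kernel $Q$ on $\R$ is \emph{variation diminishing} if, for every bounded Borel function $f$, the function $Qf$ has no more sign changes than $f$.
\end{definition}

Here the number of sign changes of $f$ is the supremum of those $k$ for which there are $x_0<\dots<x_k$ with $f(x_{i-1})f(x_i)<0$ for all $i$. The kernels $P_{s,t}$ are variation diminishing, by the theorem of Karlin and McGregor \cite{KM} (see \cite{Karlin}, Chapter 5). The class also contains many kernels which are discrete, degenerate or discontinuous. Our main result is the following.

\begin{theorem}\label{main}
Suppose that $P_{0,1}=QR$, where $Q$ and $R$ are variation diminishing Markov kernels on $\R$. Then there are a time $t\in[0,1]$ and a strictly monotone $g:\R\to\R$ such that
\begin{equation}\label{ck}
Q(x,\cdot)=P_{0,t}\big(x,g^{-1}(\cdot)\big),\qquad R(g(y),\cdot)=P_{t,1}(y,\cdot).
\end{equation}
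These identities hold for all $x$ and $y$, except that when $t=0$ the first may fail at the jumps of $g$.
\end{theorem}

The classical case is that in which $Y$ is a Brownian motion and both factors are convolutions. It follows from Cram\'er's theorem \cite{Cramer}, and also from Schoenberg's description of the variation diminishing convolutions \cite{Sch1,Sch2}. Both arguments factorize an entire function, and so depend on translation invariance. For finite matrices, the factorization theory is due to Whitney \cite{Whitney} and Loewner \cite{Loewner}, and it was applied to Markov chains by Frydman and Singer \cite{FS}. There is no rigidity in that setting, since a factorization into matrices with strictly positive minors can be perturbed freely. A related line of work is the initial-to-final inverse problem, studied by Caro and Ruiz \cite{CR} for the Schr\"odinger operator and by Alberola, Aroua and Caro \cite{AAC} for the heat operator. There one compares two equations of the same type, whereas $Q$ and $R$ are not assumed to come from any equation. To our knowledge Theorem \ref{main} is new even for Brownian motion, although we do not know of a place where it was recorded as a conjecture.

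A probability density whose convolution kernel is variation diminishing is called a P\'olya frequency density. Theorem \ref{main} and the last example of Section \ref{sec:ex} give a characterization of the normal law within this class.

\begin{corollary}\label{normal}
Let $P$ be the convolution kernel of a P\'olya frequency density. The density is normal if and only if every factorization $P=QR$ into variation diminishing Markov kernels has the following property: there are a random variable $\xi$ and a strictly monotone $g$ such that $Q(x,\cdot)$ is the law of $g(x+\xi)$ for almost every $x$.
\end{corollary}

We shall deduce Theorem \ref{main} from a statement about processes. To accommodate arbitrary factors we use the following class, introduced by Lowther \cite{LowE,LowL}. It contains all continuous strong Markov processes, as well as processes with jumps such as birth and death chains.

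\begin{definition}\label{acd}
Let $X=(X_t)_{t\in[0,1]}$ be real valued, c\`adl\`ag and continuous in probability, and let $(\F_t)$ be the usual augmentation of its natural filtration. We call $X$ an \emph{almost-continuous diffusion} (ACD) if the following hold.
\begin{enumerate}
\item For each $t$ and each bounded Borel $g$ there is a Borel $f$ such that $\E[g(X_t)\mid\F_\tau]=f(\tau,X_\tau)$ on $\{\tau\le t\}$, for all stopping times $\tau$.
\item Almost surely, two independent copies of $X$ do not exchange their order without meeting.
\end{enumerate}
\end{definition}

We use `increasing' in the weak sense unless stated otherwise.

\begin{theorem}\label{process}
Let the law of $Y_0$ be atomless with support $\R$, and let $X$ be an ACD such that $(X_0,X_1)$ has the law of $(Y_0,Y_1)$. Then there are a continuous increasing surjection $\theta:[0,1]\to[0,1]$ and strictly increasing functions $g_s$, with $g_0$ and $g_1$ the identity, such that $X$ has the same finite-dimensional distributions as $(g_s(Y_{\theta(s)}))_{s\in[0,1]}$.
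\end{theorem}

The proofs occupy Sections \ref{sec:tp} to \ref{sec:id}. In Section \ref{sec:tp} we realize a given factorization by an ACD. The law of $(X_0,X_1)$ determines the probability that several independent copies of $X$ avoid each other. In Sections \ref{sec:nc} and \ref{sec:spike} we arrange a large family of non-colliding copies of $Y$ so that it forms a thin spike with a prescribed tip $(t,z)$. In the limit, one more copy stays above the family exactly when $Y_t>z$. In Section \ref{sec:id} we make the same construction with $X$, and show that the resulting event is again decided by a threshold at a single time.

\section{Examples}\label{sec:ex}

We write $A<B$ if every point of $A$ is less than every point of $B$. The \emph{minors} of order $n$ of a kernel $Q$ are the determinants $\det[Q(x_i,B_j)]$, for points $x_1<\dots<x_n$ and intervals $B_1<\dots<B_n$. The kernel is \emph{totally positive} if all its minors are non-negative, and it is then variation diminishing. The examples below indicate the limits of Theorem \ref{main}.

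\subsection{Reflecting Brownian motion}

The transition density of reflecting Brownian motion on $[0,\infty)$ over unit time is
\[
\sqrt{2/\pi}\,e^{-(x^2+y^2)/2}\cosh(xy)
=\sum_{k\ge0}e^{-x^2/2}\frac{(x^2/2)^k}{k!}\cdot\sqrt{2/\pi}\,\frac{2^kk!}{(2k)!}\,y^{2k}e^{-y^2/2}.
\]
This is a product of two Markov kernels, and both are totally positive because $x^{2k}$ is. The intermediate variable is Poisson, so it is not a relabelling of the position at any time. Thus Theorem \ref{main} is false on a half-line, even with constant coefficients. The formula is the familiar Poisson mixture for a non-central chi-square law; see Miclo and Patie \cite{MP} for its use with Bessel semigroups.

\subsection{Total positivity of finite order}

Let $G_t(x,y)$ be the Brownian transition density. For small $\epsilon>0$ put
\begin{align*}
q(x,z)&=\int G_{1/4}(x,v)(1+\epsilon\cos v)^{-1}G_{1/4}(v,z)\,dv,\\
r(z,y)&=G_{1/2}(z,y)F(z,y),\qquad F(z,y)=1+\epsilon e^{3/16}\cos\frac{3z-y}{2}.
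\end{align*}
For a Brownian bridge from $v$ to $y$ of duration $3/4$, with position $z$ at time $1/4$, the variable $(3z-y)/2$ has mean $v$ and variance $3/8$. Therefore
\[
\int G_{1/4}(v,z)r(z,y)\,dz=(1+\epsilon\cos v)G_{3/4}(v,y),
\]
and the product of $q$ and $r$ is $G_1$. Transferring the factor $\int r(z,y)\,dy$ from $r$ to $q$ makes both kernels Markov.

The kernel $q$ is totally positive. Given $k$, all minors of $r$ of order at most $k$ are non-negative when $\epsilon$ is small. For this it is enough that the Wronskians $\det[\partial_z^i\partial_y^jr]_{0\le i,j<m}$, $m\le k$, are positive everywhere (\cite{Karlin}, Chapter 2). Their signs at $(z_0,y_0)$ are unchanged if $r$ is replaced by $e^{2(z-z_0)(y-y_0)}F(z,y)$, and they then equal a positive constant plus $O(\epsilon)$, uniformly in $(z_0,y_0)$. However, $r(z,\cdot)$ is never Gaussian. So no finite order of total positivity implies \eqref{ck}.

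\subsection{Non-Gaussian convolution kernels}

By Schoenberg's theorem \cite{Sch1,Sch2}, the P\'olya frequency densities are the densities of the non-constant variables $c+\gamma N+\sum_j\delta_j(\xi_j-1)$. Here $\sum\delta_j^2<\infty$, $N$ is standard normal, the $\xi_j$ are standard exponential, and all are independent. If the density is not normal then, after a linear change of variable, its kernel is $ER'$, where $E$ adds a standard exponential variable $\xi$ and $R'$ is variation diminishing.

Let $E_1$ send $x<0$ to $\min(x+\xi,0)$ and fix each $x\ge0$. Let $E_2$ fix each $z<0$ and send $z\ge0$ to $z+\xi$. Both are totally positive, being obtained from $E$ and the identity by restrictions, ordered direct sums and increasing maps. Lack of memory gives $E=E_1E_2$. In the factorization $E_1(E_2R')$, the measure $E_1(x,\cdot)$ is a point mass for $x>0$ but not for $x<0$. This proves the `if' part of Corollary \ref{normal}. The other part is Theorem \ref{main} with constant coefficients.

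\section{Total Positivity}\label{sec:tp}

Fix an atomless probability measure $\mu$ with support $\R$, and put $\phi=\arctan$. The object of this section is the following.

\begin{lemma}\label{realize}
Let $Q,R$ be as in Theorem \ref{main}. After reflecting the intermediate variable if necessary, $Q$ and $R$ are totally positive, and there is an ACD $X$ such that $(X_0,X_{1/2},X_1)$ has the law $\mu(dx)Q(x,dz)R(z,dy)$.
\end{lemma}

We first collect some properties of an ACD. By the optional section theorem, the first condition of Definition \ref{acd} says that $f(s,X_s)$, $s\le t$, is a c\`adl\`ag martingale ending at $g(X_t)$. In particular $X$ is Markov for $(\F_s)$. Up to null sets we therefore have $\F_s=\sigma(X_u:u\le s)$, and continuity in probability gives $\F_s=\F_{s-}$ for $s>0$. So bounded martingales are continuous in $L^2$.

The first part of the next lemma is the Karlin--McGregor formula. The second uses the coupling of Hobson \cite{Hobson} and Lowther \cite{LowE}. Inequalities between paths are always meant to hold at all times.

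\begin{lemma}\label{km}
Let $X$ be an ACD.
\begin{enumerate}
\item For independent copies $X^1,\dots,X^n$ and intervals $A_1<\dots<A_n$, $B_1<\dots<B_n$,
\begin{equation}\label{kmf}
\det\big[\PP(X_0\in A_i,\,X_1\in B_j)\big]=\PP\big(X^1<\dots<X^n,\ X^i_0\in A_i,\ X^i_1\in B_i\text{ for all }i\big).
\end{equation}
\item If $F$ is a bounded increasing measurable functional of the path on $[s,1]$, then $\E[F(X)\mid\F_s]$ is an increasing function of $X_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f_j(s,X_s)$ be the martingale ending at $1_{B_j}(X_1)$. By independence, $D_s=\det[f_j(s,X^i_s)]$ is a bounded martingale in the joint filtration, and it vanishes at the first time that two copies meet. If the copies start in increasing order and never meet, then they remain in order and $D_1=\prod_i1_{B_i}(X^i_1)$. Optional stopping gives \eqref{kmf}.

For the second part, write $\E[F(X)\mid\F_s]=h(X_s)$. Let $X'$ be an independent copy, and let $\tau$ be the first time in $[s,1]$ at which $X=X'$. Let $X''$ follow $X'$ before $\tau$ and $X$ afterwards. By the strong Markov property, $X''$ and $X'$ have the same law given the two paths up to time $s$. On $\{X_s<X'_s\}$ we have $X''\ge X$ throughout $[s,1]$, and hence $h(X'_s)\ge h(X_s)$. So $h$ has an increasing version.
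\end{proof}

Call the law of a pair $(\xi,\eta)$ totally positive if $\det[\PP(\xi\in A_i,\eta\in B_j)]\ge0$ for all ordered families of intervals. To interpolate such a law we use two known results.

The first is that every square matrix with non-negative minors is a limit of matrices with strictly positive minors, and that each of the latter is a product of a positive diagonal matrix and matrices $I+aE_{i,i\pm1}$ with $a>0$ \cite{Whitney,Loewner}. Here $E_{ij}$ is a matrix unit.

The second is Lowther's theorem (\cite{LowL}, Corollary 1.3): if ACD martingales converge in finite-dimensional distributions, on a dense set of times, to a c\`adl\`ag process which is continuous in probability, then that process is an ACD. In \cite{LowL} the strong Markov property is stated for $g(X_{\tau+t})$. The finite-state processes used below have this property, and it implies ours by \cite{LowE}, Lemma 2.1. It is obtained in \cite{LowL}, Lemma 4.2, from right-continuous versions, so it holds in the augmented filtration.

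\begin{lemma}\label{interp}
If $(\xi,\eta)$ has a totally positive law, then it has the law of $(X_0,X_1)$ for some ACD $X$.
\end{lemma}
\begin{proof}
The minors of order two show that the law of $\eta$ given $\xi=x$ is stochastically increasing in $x$, on a set of full measure. So $\E[\phi(\eta)\mid\xi]=h(\xi)$ with $h$ increasing. Two stochastically ordered laws giving the same mean to $\phi$ are equal. Hence $\xi$ and $\eta$ are conditionally independent given $h(\xi)$.

Partition $\R$ into intervals $I_1<\dots<I_k$, $k\ge2$, and choose $y_j\in\phi(I_j)$. Approximate the matrix $\PP(\xi\in I_i,\eta\in I_j)$ by one of total mass one with strictly positive minors, and factorize it as above. By inserting positive diagonal matrices, starting from the right, we make each elementary factor stochastic. It is then the transition matrix of a chain whose only jump is $i\to i\pm1$, at a constant rate. As in \cite{FS}, we obtain a birth and death chain $N$ on $[0,1]$ such that the approximating matrix is the law of $(N_0,N_1)$.

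Put $M_s=\E[y_{N_1}\mid N_s]=m(s,N_s)$. The function $m$ is continuous in $s$ and strictly increasing in its second argument. Independent copies of $N$ never jump simultaneously, so $M$ is an ACD martingale. Also $\E M_s^2$ is continuous and strictly increasing. After reparametrizing time to make it affine, we have $\E(M_t-M_s)^2\le3|t-s|$.

Now refine the partitions and improve the approximations, so that $(M_0,M_1)$ converges in law to $(h(\xi),\phi(\eta))$. Along a subsequence, the finite-dimensional distributions converge at rational times. The limit is a bounded martingale satisfying the same increment bound, so it extends to a c\`adl\`ag martingale which is continuous in probability. We again call it $M$. By Lowther's theorem it is an ACD.

Realize $\xi$ so that $h(\xi)=M_0$, conditionally independently of $M$ given $M_0$. Let $X$ move linearly from $\xi$ to $M_0$ on $[0,1/3]$, follow $M_{3s-1}$ on $[1/3,2/3]$, and move linearly from $M_1$ to $\tan M_1$ on $[2/3,1]$. The two linear motions preserve order, and are injective except possibly at time $1/3$. Both conditions of Definition \ref{acd} therefore hold on each of the three intervals, and hence on $[0,1]$. Finally, $(X_0,X_1)$ has the law of $(\xi,\eta)$ by the conditional independence noted above.
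\end{proof}

\begin{proof}[Proof of Lemma \ref{realize}]
Motzkin's theorem says that in a variation diminishing matrix of rank $r$, the non-zero minors of any given order $k<r$ have a common sign (\cite{Karlin}, Chapter 5). Pass to a common refinement of the intervals involved. It follows that if a variation diminishing kernel has non-zero minors of every order, then those of each order have a common sign.

Given $n$, choose long disjoint intervals $B_1<\dots<B_n$ with centres $x_i$, so that each $P_{0,1}(x_i,B_i)$ is close to one. As $P_{0,1}=QR$, there are points $z_i$ with $R(z_i,B_i)$ close to one. The matrix $R(z_i,B_j)$ is close to the identity, so $R$ has non-zero minors of every order. Reflect the intermediate variable, if necessary, so that those of order two are non-negative. This forces $z_1<\dots<z_n$, so $R$ has a positive minor of order $n$. Thus $R$ is totally positive. Next,
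\[
0<\det[P_{0,1}(x_i,B_j)]=\int_{v_1<\dots<v_n}\det[R(v_k,B_j)]\,\det[Q(x_i,dv_k)].
\]
So $Q$ has a positive minor of every order, and is totally positive too.

The two consecutive pairs in the chain $\mu(dx)Q(x,dz)R(z,dy)$ now have totally positive laws. Interpolate them by Lemma \ref{interp} on $[0,1/2]$ and $[1/2,1]$, and join the two processes conditionally independently given their value at time $1/2$.
\end{proof}

\section{Non-Colliding Diffusions}\label{sec:nc}

This section and the next concern only equation \eqref{sde}. The positive constants $c,C$ depend only on $\Lambda$.

An \emph{ensemble} on a time interval consists of independent solutions $Y^1,\dots,Y^n$ with given initial laws, conditioned on $Y^1>\dots>Y^n$ and on each $Y^i$ ending in a given interval. The conditioning event is required to have positive probability. We call $Y^i$ the $i$th \emph{line}, and write $V=Y^1$ for the top line. Our aim is to show that if many lines are high at two separated times, then they push the top line up.

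\begin{lemma}\label{crowd}
There is a constant $K_0\ge1$ with the following property. Let $r\ge1$, $\delta\in(0,1)$ and $N\ge K_0r^2/\delta$. In any ensemble on $[0,1]$ with at least $N$ lines,
\[
\PP\big(\max V<r,\text{ and }Y^N>-r\text{ at two times more than }\delta\text{ apart}\big)\le e^{-r^2}.
\]
\end{lemma}

We use two standard estimates for a solution started at $(s,y)$. First, its oscillation $\omega$ over $[s,t]$ satisfies
\begin{equation}\label{osc}
\E\exp\big(c\,\omega^2/(t-s)\big)\le2.
\end{equation}
Second, let $\gamma$ be affine with slope $v$, and let $\ell>0$ satisfy $\ell^2\le t-s$ and $|y-\gamma(s)|\le\ell$. Then
\begin{equation}\label{tube}
\PP\big(|Y-\gamma|<2\ell\text{ on }[s,t],\ |Y_t-\gamma(t)|<\ell/2\big)\ge\exp\big(-C(t-s)(\ell^{-2}+v^2)\big).
\end{equation}
To see this, put $\ell'=(|v|+1/\ell)^{-1}/4$ and divide $[s,t]$ into steps of length between $\ell'^2$ and $2\ell'^2$. Consider the difference between $Y$ and the segment from $(s,y)$ to $(t,\gamma(t))$. On each step it has bounded drift after Brownian scaling. By Girsanov's theorem and a time change, if it starts within $\ell'$ of zero then, with probability at least $c$, it stays within $2\ell'$ and ends within $\ell'$. Multiplying over the steps gives \eqref{tube}.

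By \eqref{tube}, $Y$ has positive probability of staying near any continuous path with the same starting point. Also $\PP(Y_t=z\mid Y_u,\,u\le s)\le1-c$ for $s<t$, so L\'evy's zero-one law shows that $P_{s,t}(y,\cdot)$ is atomless. Two independent solutions started close together meet quickly with high probability, so $P_{s,t}(y,\cdot)$ is uniformly continuous in $y$ for the total variation norm. Finally, the proof of \eqref{kmf} applies with fixed starting points, so $P_{s,t}$ is totally positive.

We next set up resampling and monotonicity, in the manner used for Brownian lines by Corwin and Hammond \cite{CH}. Fix $[s,t]$ and $N$, and let $\PP_x$ be the law of $N$ independent solutions started at $x\in\R^N$ at time $s$. Given a path $f$, possibly identically $-\infty$, and a bounded Borel $\Phi\ge0$, let $\G(x,f,\Phi)$ be the probability measure proportional to
\[
1_{\{Y^1>\dots>Y^N>f\}}\,\Phi(Y^1_t,\dots,Y^N_t)\,d\PP_x.
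\]
In an ensemble, let $\Gamma$ be an event determined by the lines below the $N$th and by the first $N$ lines outside $(s,t)$. Given $\Gamma$, the law of the first $N$ lines on $[s,t]$ is a mixture of measures $\G(x,f,\Phi)$. Indeed, condition on the lower lines and on the past, and integrate out the future. Then $x$ is the position at time $s$, $f$ is the next line, and $\Phi$ vanishes at positions incompatible with $\Gamma$.

\begin{lemma}\label{mono}
Suppose that $x\ge x'$, $f\ge f'$, and $y\ge y'$ whenever $\Phi(y)\Phi'(y')>0$. Then $\G(x,f,\Phi)$ stochastically dominates $\G(x',f',\Phi')$. Moreover, increasing events in an ensemble are non-negatively correlated.
\end{lemma}
\begin{proof}
Let $S_1,\dots,S_4$ be Borel sets of paths in $\R^N$ such that $\omega\vee\omega'\in S_3$ and $\omega\wedge\omega'\in S_4$ for all $\omega\in S_1$, $\omega'\in S_2$. We claim that
\begin{equation}\label{ad}
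\PP_x(S_1)\PP_{x'}(S_2)\le\PP_x(S_3)\PP_{x'}(S_4).
\end{equation}
Fix finitely many times, and round each coordinate monotonically to a finite grid at each of these times. The resulting chains have non-negative minors of order two, so for them \eqref{ad} follows from the four functions theorem of Ahlswede and Daykin \cite{AD}. As the grid is refined, the chains converge weakly to the sampled solutions. Apply the discrete inequality to $\epsilon$-neighbourhoods of compact sets and let $\epsilon\downarrow0$. This proves \eqref{ad} for the projections of compact sets $S_1,S_2,S_1\vee S_2,S_1\wedge S_2$. Let the times increase to a dense set, and use inner regularity, to obtain the claim. The same proof works when all four probabilities have one common product initial law.

Suppose that $\Phi,\Phi'$ are indicators, so that the two measures are obtained by conditioning on sets $S,S'$. Then $S\vee S'\subseteq S$ and $S\wedge S'\subseteq S'$. For an increasing set $E$, \eqref{ad} gives
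\[
\PP_x(S\setminus E)\PP_{x'}(S'\cap E)\le\PP_x(S\cap E)\PP_{x'}(S'\setminus E),
\]
which is the required domination. This inequality is bilinear in $\Phi,\Phi'$, so the general case follows by integrating over level sets.

The conditioning event $S$ of an ensemble is closed under $\vee$ and $\wedge$. For increasing $E,E'$, take $S_1=S\cap(E\setminus E')$ and $S_2=S\cap(E'\setminus E)$. In the ensemble we get $\PP(E\setminus E')\PP(E'\setminus E)\le\PP(E\cap E')\PP((E\cup E')^c)$, which is equivalent to non-negative correlation.
\end{proof}

The next lemma says that the top line moves quickly only when many lines are close beneath it.

\begin{lemma}\label{speed}
For each $K\ge1$ there is an $\epsilon=\epsilon(K)\in(0,1/2)$ with the following property. Consider an ensemble on an interval containing $[s,t]$. Put $h=t-s$, and let $z\in\R$ and $r>0$ satisfy $u=r^2/h\ge1$. The probability that all of the following occur is at most $e^{-u}$.
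\begin{enumerate}
\item At most $Ku$ lines visit $[z,\infty)$ during $[s,t]$.
\item $V_s<z$ and $V_t<z+Kr$.
\item $V\ge z+r$ at some time in $[s,s+\epsilon h]$.
\end{enumerate}
The same bound holds if $s$ and $t$ are exchanged in the second condition and $[t-\epsilon h,t]$ is used in the third.
\end{lemma}
\begin{proof}
Take $z=0$, $N=\lceil Ku\rceil$ and $\Delta=r/(4N)$. For $k\le2N$, start independent solutions at time $s$ from the points $i\Delta$, $1\le i\le k$. Let $p_k$ be the probability that they stay positive, do not meet, and end within $\Delta/8$ of the respective points $Kr+i\Delta$. Straight tubes with $\ell=\Delta/4$ in \eqref{tube} give $p_{2N}\ge\exp(-CNK^2u)$. So there is a $k\in(N,2N]$ with
\[
p_k\ge p_{k-1}\exp(-CK^2u).
\]
Condition on the event defining $p_k$. If the top solution satisfies the third condition, then it oscillates by at least $r/4$ over an interval of length $\epsilon h$. By independence and \eqref{osc}, the conditional probability of this is at most $2e^{-cu/\epsilon}p_{k-1}/p_k$. For small $\epsilon$ this is at most $e^{-u}$.

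Return to the given ensemble, with $n$ lines, and condition on the first two conditions. Its first $\min(n,\lfloor Ku\rfloor)$ lines start below $0$ and end below $Kr$, and the next line, if any, stays below $0$. By Lemma \ref{mono} they are dominated by the same number of top lines of the system just constructed. This proves the bound. For the last statement, start the solutions at $Kr+i\Delta$ and end them near $i\Delta$.
\end{proof}

We also need an upper bound on the probability of avoiding collisions.

\begin{lemma}\label{collide}
There is a constant $N_0$ such that the following holds for integers $N\ge N_0$ and $L\ge1$. If $N$ independent solutions start in an interval of length $r$, then the probability that no two meet during a period of length $4^Lr^2/N$ is at most $2e^{-cN^2L}$.
\end{lemma}
\begin{proof}
Translate so that the solutions start in $[0,r]$ at time $0$. Put $\tau_k=4^kr^2/N$ for $0\le k\le L$, and $\tau_{-1}=0$. Let $\xi_{ik}\sqrt{\tau_k}$ be the oscillation of $Y^i$ over $[\tau_{k-1},\tau_k]$. By \eqref{osc}, for large $N$,
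\[
\PP\Big(\sum_{i,k}\xi_{ik}^2>N^2L\Big)\le2^{N(L+1)}e^{-cN^2L}\le e^{-cN^2L/2}.
\]
Suppose that $\sum\xi_{ik}^2\le N^2L$. The variables $S_{ik}=\tau_k^{-1/2}\max_{[0,\tau_k]}|Y^i|$ satisfy $S_{ik}\le\sqrt N+\sum_{l\le k}2^{l-k}\xi_{il}$. Young's convolution inequality gives $\sum_i\sum_{k=1}^LS_{ik}^2\le10N^2L$. So for at least $L/2$ values of $k\ge1$, at least $N/2$ of the solutions have $S_{ik}^2\le40N$. These remain in an interval of length $13\sqrt{N\tau_k}$ up to time $\tau_k$. Pairing neighbours shows that, at each time in $[\tau_{k-1},\tau_k]$, there are at least $N/10$ disjoint pairs of solutions at distance at most $104\sqrt{\tau_k/N}$.

Divide each $[\tau_{k-1},\tau_k]$, $k\ge1$, into $N$ steps of length $3\tau_k/(4N)$. Call a step crowded if such pairs exist at its start. On the event under consideration there are at least $NL/2$ crowded steps. Given the past, each pair meets during a crowded step with probability at least $c$, by \eqref{tube}, independently of the other pairs. So the probability of passing through $NL/2$ crowded steps without a meeting is at most $(1-c)^{N^2L/20}$.
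\end{proof}

To prove Lemma \ref{crowd} we add lines to an ensemble in blocks. If the top line stayed low, then each new block could pass over the old ones at a cost too small to be consistent with Lemma \ref{collide}.

\begin{proof}[Proof of Lemma \ref{crowd}]
Fix $[s,t]$ with $h=t-s\ge\delta$. We first find an ensemble on $[s,t]$, with at most $K_0r^2/\delta$ lines and with all endpoints below $-r$, for which $\PP(\max V<r)\le e^{-r^2}$.

We shall choose a large integer $J$ and then a large even integer $L$, both depending only on $\Lambda$. Put
\[
w=\frac r{3J},\qquad h_0=\frac h{2\cdot4^L},\qquad u=\frac{w^2}{h_0},\qquad m=\lceil u\rceil,\qquad\Delta=\frac w{m+1},
\]
and let $\epsilon=\epsilon(9J)$. As $u\ge4^Lr^2/(5J^2)$, we may assume that $u\ge\max(3r^2,1/\epsilon,N_0)$.

For $1\le j\le J$ let $a_j=-2r+3(j-1)w$. Block $j$ consists of $m$ solutions starting at $a_j+i\Delta$, $1\le i\le m$, each required to end within $\Delta/8$ of its starting point. Let $\Ens_j$ be the ensemble formed by the first $j$ blocks. Let $p_j$ be the probability of its conditioning event, with $p_0=1$. All endpoints lie in $(-2r,-r)$, and $Jm\le4^Lr^2/\delta$. So we take $K_0=4^L$. Since $3e^{-u}\le e^{-r^2}$, it is enough to rule out that
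\begin{equation}\label{low}
\PP(\max V<r)\ge3e^{-u}\quad\text{in every }\Ens_j.
\end{equation}

Assume \eqref{low}. Write $d$ for the distance from a time in $[s,t]$ to $\{s,t\}$. Apply Lemma \ref{speed} to $\Ens_j$ on $[s,s+h_0]$, and in its reversed form on $[t-h_0,t]$, with $K=9J$, $z=a_j+w$, and $w$ in place of $r$. With probability at least $e^{-u}$ in $\Ens_j$,
\begin{equation}\label{roof}
V<r\text{ throughout},\qquad V<a_j+2w\text{ whenever }d\le\epsilon h_0.
\end{equation}
Let $\rho$ equal $1$ on $[0,h_0]$, and interpolate linearly between the values $\rho(4^kh_0)=2^k$, $0\le k\le L$. We make the solutions of block $j+1$ follow the curves
\[
\gamma_i=a_{j+1}+3r\min\big(1,d/(\epsilon h_0)\big)+i\Delta\rho(d),\qquad1\le i\le m.
\]
Use \eqref{tube} on each linear piece, with $\ell=\Delta/8$ where $d\le h_0$, and $\ell=2^k\Delta/8$ where $4^kh_0\le d\le4^{k+1}h_0$. The condition that $\ell^2$ is at most the duration holds because $u\ge1/\epsilon$. The tubes are disjoint, end in the required intervals, and lie above any $V$ satisfying \eqref{roof}. For each solution, the exponent in \eqref{tube} is at most $Cm$ on each of the $2L$ pieces with $d\ge h_0$. On the four remaining pieces it is at most $C_Jm$, where $C_J$ depends on $J$ but not on $L$. Consequently
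\[
p_{j+1}\ge p_j\exp\big(-(CL+C_J)m^2\big),\qquad0\le j<J,
\]
and so $p_J\ge\exp(-J(CL+C_J)m^2)$.

On the other hand, $Jmh/r^2\ge2\cdot4^L/(9J)\ge4^{L/2}$ for large $L$. Lemma \ref{collide} then gives $p_J\le2\exp(-cJ^2m^2L/2)$. The two bounds are incompatible if $J>4C/c$ and $L$ is large. So \eqref{low} fails, and the required ensemble exists.

Now take the ensemble in the statement, and a finite grid of times. Let $\Gamma_{s,t}$ be the event that $s$ and $t$ are the first and last grid times at which $Y^N>-r$. This event is determined outside $(s,t)$. If $t-s>\delta$, then Lemma \ref{mono} and the ensemble just found give $\PP(\max V<r\mid\Gamma_{s,t})\le e^{-r^2}$. Sum over these disjoint events and refine the grid.
\end{proof}

\section{Spikes}\label{sec:spike}

From now on $Y_0$ has law $\mu$. For $n\ge1$ and $x,y\in\R$, let $\Ens(n,x,y)$ be the ensemble of $n$ copies of $Y$ on $[0,1]$ in which the $i$th line is conditioned to start in $x+I_i$ and end in $y+I_i$, where $I_i=(-i/n,-(i-1)/n)$. We prove the following.

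\begin{lemma}\label{spike}
For each $t\in(0,1)$ and $z\in\R$ there are $x_n,y_n\to-\infty$ with the following property. If $V^n$ is the top line of $\Ens(n,x_n,y_n)$ and is independent of $Y$, then $1_{\{Y>V^n\}}\to1_{\{Y_t>z\}}$ in probability.
\end{lemma}

Write $H=\max V$, and let $T$ be the first time at which this maximum is attained. We begin by showing that a peak of bounded height is narrow.

\begin{lemma}\label{narrow}
Let $\delta\in(0,1/4)$, $\eta>0$ and $r_0\ge1$. The following hold in $\Ens(n,x,y)$.
\begin{enumerate}
\item For all large $n$, uniformly in $x$ and $y$,
\[
\PP(H\le r_0,\text{ and }V\ge-r_0\text{ at two times at least }3\delta\text{ apart})\le\eta.
\]
\item For each $n$ there is an $R_0$ such that, if $y\le-R_0$, then
\[
\PP(H\le r_0,\text{ and }V\ge-r_0\text{ at some time in }[\delta,1])\le\eta.
\]
If $x\le-R_0$, the same holds with $[0,1-\delta]$ in place of $[\delta,1]$.
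\end{enumerate}
\end{lemma}
\begin{proof}
Put $K=9K_0$ and $\epsilon=\epsilon(K)$, and fix an integer $J>2/(\epsilon\delta)$. For a large $r_1>r_0$, consider the scales $r=2^jr_1$, $0\le j<J$, and put $N_r=\lfloor Kr^2/\delta\rfloor+1$. At each scale we discard the following events.
\begin{itemize}
\item The event of Lemma \ref{speed} with $z=-2r$ and $h=\delta$, for each $s\in[0,1-\delta]$ which is a multiple of $\epsilon\delta/2$.
\item Its reversed form, for each $t\in[\delta,1]$ such that $1-t$ is a multiple of $\epsilon\delta/2$.
\item If $N_r\le n$, the event of Lemma \ref{crowd} with $3r$ in place of $r$ and $N=N_r$.
\end{itemize}
The number of these events is bounded in terms of $\delta$, and each has probability at most $e^{-r_1^2}$. So their union has probability at most $\eta$ when $r_1$ is large. We work outside this union, and suppose that $|H|\le r_0$.

Let $\alpha(r)$ and $\beta(r)$ be the first and last times at which $V\ge-r$. The non-negative quantities
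\[
\alpha(r)-\alpha(2r)+\beta(2r)-\beta(r)
\]
have sum at most one over the $J$ scales. Fix a scale at which this quantity is less than $\epsilon\delta/2$.

Suppose that $0<\alpha(2r)\le1-\delta$, and let $s$ be the largest multiple of $\epsilon\delta/2$ strictly below $\alpha(2r)$. Then $V_s<-2r$, $V_{s+\delta}<r\le-2r+Kr$, and $V$ reaches $-r$ by time $s+\epsilon\delta$. So the first condition of Lemma \ref{speed} must fail. That is, $N_r\le n$ and line $N_r$ reaches $-2r$ before time $\alpha(2r)+\delta$. Similarly, if $\delta\le\beta(2r)<1$, then $N_r\le n$ and line $N_r$ reaches $-2r$ after time $\beta(2r)-\delta$.

For the first statement take $n\ge N_r$ at every scale. If $\alpha(2r)=0$ then all lines are above $-2r-1\ge-3r$ at time $0$, and likewise at time $1$ if $\beta(2r)=1$. So, in every case, $\beta(r_0)-\alpha(r_0)\ge3\delta$ would put line $N_r$ above $-3r$ at two times more than $\delta$ apart. This event has been discarded.

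For the second statement take $r_1$ so large that $N_r>n$ at every scale, and put $R_0=2^Jr_1$. If $y\le-R_0$ then $\beta(2r)<1$, and the preceding argument forces $\beta(2r)<\delta$. The case $x\le-R_0$ is symmetric.
\end{proof}

It remains to place the peak at the desired point, and to show that its position is not random.

\begin{proof}[Proof of Lemma \ref{spike}]
\emph{Choice of the endpoints.} Fix $n$, and an increasing homeomorphism $\chi:[-\infty,\infty]\to[0,1]$. Using expectations in $\Ens(n,x,y)$, define
\[
\Psi(x,y)=\big(\E\chi(H)-\chi(z),\ \E[(T-t)\chi(H)]\big).
\]
The laws of $Y_0$ and $Y_1$ are atomless, so the ensemble is continuous in $(x,y)$ for the total variation norm. Hence $\Psi$ is continuous.

The variable $H-\max(x,y)$ is bounded above in probability, uniformly in $x,y$. Indeed, by Lemma \ref{mono} the ensemble is dominated by one whose lines start at $\max(x,y)+i$, $1\le i\le n$, and end within $1/8$ of their starting points. Its conditioning event has probability at least $e^{-Cn}$ by \eqref{tube}, and \eqref{osc} applies.

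Consider the square $[-R_0,z+2]^2$, with $R_0$ large. On the sides $x=z+2$ and $y=z+2$ we have $H>z$, so $\Psi_1>0$. At $(-R_0,-R_0)$ we have $\Psi_1<0$. On the side $y=-R_0$, the second part of Lemma \ref{narrow} gives
\[
\E[T\chi(H)]\le\delta\,\E\chi(H)+\chi(-r_0)+\PP(H>r_0)+\eta.
\]
Take $\delta,\eta$ small, then $r_0$ large, and then $R_0$ large. It follows that $\Psi_2<0$ wherever $\Psi_1=0$ on this side. Similarly $\Psi_2>0$ wherever $\Psi_1=0$ on the side $x=-R_0$. So the image of the boundary winds once around the origin, and $\Psi$ has a zero $(x_n,y_n)$ in the square.

Let $(T_n,H_n)$ be the peak of $V^n$. Pass to any subsequence along which it converges in law in $[0,1]\times[-\infty,\infty]$, and now write $(T,H)$ for the limit. Then
\begin{equation}\label{means}
\E\chi(H)=\chi(z),\qquad\E[(T-t)\chi(H)]=0.
\end{equation}

\emph{The height is not $+\infty$.} Let $Y,Y'$ be independent copies, independent of $V^n$. For intervals $A_1<A_2$ and $B_1<B_2$ above $z+2$, put
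\[
q_{ij}=\PP(Y>V^n,\,Y_0\in A_i,\,Y_1\in B_j).
\]
Let $D$ be the event that $Y<Y'$, $(Y_0,Y_1)\in A_1\times B_1$ and $(Y'_0,Y'_1)\in A_2\times B_2$. By \eqref{kmf}, $q_{ij}$ is the ratio of a bordered determinant of order $n+1$ to the determinant of order $n$ belonging to the ensemble. So $(q_{ij})$ is a Schur complement. Applying \eqref{kmf} in order $n+2$ gives
\begin{equation}\label{schur}
\PP(D,\ Y>V^n)=q_{11}q_{22}-q_{12}q_{21}.
\end{equation}
Take $A_1=(k,k+1)$, $A_2=(3k,3k+1)$, $B_1=(k/2,2k)$ and $B_2=(2k,4k)$. A solution starting in $A_i$ stays in $B_i$ with probability tending to one as $k\to\infty$. Drop the last term of \eqref{schur}, divide by $\mu(A_1)\mu(A_2)$, and let $n\to\infty$. We obtain
\[
\PP(H<k/2)\le\PP(H\le4k)^2+o(1)\qquad(k\to\infty).
\]
So $\PP(H<\infty)$ is $0$ or $1$. By \eqref{means} it is $1$.

\emph{The time is $t$.} Suppose that $T$ is not almost surely constant on $\{H>-\infty\}$. Then there are $t_1<t_2$ and $r_0$ such that the increasing events
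\[
\{\max\nolimits_{[0,t_1]}V^n>-r_0\},\qquad\{\max\nolimits_{[t_2,1]}V^n>-r_0\}
\]
have probabilities bounded away from zero. By Lemma \ref{mono}, so does their intersection. Since $H<\infty$, this contradicts the first part of Lemma \ref{narrow} once $r_0$ is increased sufficiently. By \eqref{means}, therefore, $T=t$ on $\{H>-\infty\}$.

We deduce that
\begin{equation}\label{needle}
1_{\{Y>V^n\}}-1_{\{Y_t>H_n\}}\to0\quad\text{in probability}.
\end{equation}
Choose $r_0$ so that $\max|Y|<r_0$ and $H_n\le r_0$ with high probability. If $H_n<-r_0$, both indicators equal one. Otherwise, outside an event whose probability tends to zero, $|T_n-t|<\delta$ and $V^n<-r_0$ off $[t-4\delta,t+4\delta]$. The indicators can then differ only if $|Y_t-H_n|$ is at most the oscillation of $Y$ on this interval. As $Y_t$ is atomless and independent of $H_n$, the probability of this tends to zero with $\delta$, uniformly in $n$.

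\emph{The height is $z$.} Put $F(v)=\PP(H<v)$. By \eqref{needle}, the left side of \eqref{schur} converges to $\E[F(Y_t);D]$. The right side converges to
\[
\det\big(\E[1_{A_i}(Y_0)F(Y_t)1_{B_j}(Y_1)]\big)=\E[F(Y_t)F(Y'_t);D].
\]
This equality follows by exchanging $Y$ and $Y'$ after their first meeting, which leaves $F(Y_t)F(Y'_t)$ unchanged. So $F(Y_t)(1-F(Y'_t))=0$ almost surely on $D$. If $H$ were not constant, then $0<F<1$ on some open interval. By \eqref{tube}, there is positive probability that $D$ occurs with both $Y_t$ and $Y'_t$ in that interval. This is a contradiction, so $H=z$ by \eqref{means}.

The subsequence was arbitrary. Hence $(T_n,H_n)\to(t,z)$ in probability, and \eqref{needle} gives the required convergence. Finally $V^n_0>x_n-1$ and $V^n_1>y_n-1$, so the first part of Lemma \ref{narrow} forces $x_n,y_n\to-\infty$.
\end{proof}

\section{Identifying the Factors}\label{sec:id}

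We now prove Theorem \ref{process}, and then Theorem \ref{main}. Let $X$ be an ACD such that $(X_0,X_1)$ has the law of $(Y_0,Y_1)$. The first step is to build a copy of each $Y_t$ from the path of $X$.

\begin{lemma}\label{transfer}
There are $\F_1$-measurable variables $\hat Y_t$, $0\le t\le1$, with $\hat Y_0=X_0$ and $\hat Y_1=X_1$, such that
\begin{equation}\label{four}
(X_0,\hat Y_t,\hat Y_{t'},X_1)\ \text{has the law of}\ (Y_0,Y_t,Y_{t'},Y_1)\quad\text{for all }t,t'.
\end{equation}
Moreover, for $t\in(0,1)$ and rational $z$ there are deterministic c\`adl\`ag paths $v_n,v'_n$ such that
\begin{equation}\label{walls}
1_{\{X>v_n\}}\to1_{\{\hat Y_t>z\}},\qquad1_{\{X<v'_n\}}\to1_{\{\hat Y_t\le z\}}\qquad\text{in }L^1.
\end{equation}
\end{lemma}
\begin{proof}
Take the endpoint intervals given by Lemma \ref{spike} for $(t,z)$. Applying that lemma to $-Y$ gives, for any $(t',z')$, ensembles with endpoints tending to $+\infty$, such that in the limit $Y$ stays below the bottom line exactly when $Y_{t'}<z'$.

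Form these two sequences of ensembles from copies of $X$, independently of each other and of $X$. Their conditioning events have the same probabilities as for $Y$, by \eqref{kmf}. Let $F_n$ be the indicator that $X$ stays above the $n$th lower ensemble, and $G_m$ the indicator that it stays below the $m$th upper ensemble.

Let $A,B$ be bounded intervals and $S=\{X_0\in A,X_1\in B\}$. For large $n,m$, these intervals lie between the endpoints of the two ensembles. By \eqref{kmf}, each of $\E[F_n;S]$, $\E[G_m;S]$ and $\E[F_nG_m;S]$ is then a ratio of determinants depending only on the law of $(X_0,X_1)$. So we may compute them with $Y$. Writing $S'=\{Y_0\in A,Y_1\in B\}$, we have as $n,m\to\infty$
\begin{equation}\label{limits}
\begin{gathered}
\E[F_n;S]\to\PP(Y_t>z,\,S'),\qquad\E[G_m;S]\to\PP(Y_{t'}\le z',\,S'),\\
\E[F_nG_m;S]\to\PP(Y_t>z,\,Y_{t'}\le z',\,S').
\end{gathered}
\end{equation}
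Take $(t',z')=(t,z)$, and let $A,B$ increase to $\R$. Since $|F_n+G_m-1|=1-F_n-G_m+2F_nG_m$, we get $\E|F_n+G_m-1|\to0$. So $F_n$ and $1-G_m$ converge in $L^1$ to the indicator of one event $U_{t,z}$. This event is determined by $X$ and the lower ensembles, and also by $X$ and the upper ensembles. By independence it is determined by $X$, up to a null set.

By \eqref{limits}, the events $U_{t,z}$ decrease in $z$ up to null sets, and $\PP(U_{t,z})=\PP(Y_t>z)$. Let $\hat Y_t$ be the supremum of the rational $z$ for which $U_{t,z}$ occurs. Then $\{\hat Y_t>z\}=U_{t,z}$ almost surely, and \eqref{limits} gives \eqref{four}. By Fubini's theorem we can choose realizations $v_n,v'_n$ of the extreme lines which satisfy \eqref{walls}.
\end{proof}

Next we show that an event which can be described by both a lower and an upper barrier is decided at one time. This resembles Kaplansky's result \cite{Kaplansky} that a prime ideal in a lattice of continuous functions is attached to a point.

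\begin{lemma}\label{threshold}
Let $U=\{\hat Y_t>z\}$, where $t\in(0,1)$ and $z$ is rational. There are a time $s=s(t,z)$ and a constant $a$ such that $U\in\F_s$ and, almost surely, $X_s\ge a$ on $U$ and $X_s\le a$ off $U$.
\end{lemma}
\begin{proof}
Fix a time $s$ with $U\notin\F_s$, and put $p=\PP(U\mid\F_s)$. We claim that $p$ is an increasing function of $X_s$. By Lemma \ref{km},
\[
\PP(X>v_n\mid\F_s)=1_{\{X>v_n\text{ on }[0,s]\}}\lambda_n(X_s)
\]
with $\lambda_n:\R\to[0,1]$ increasing. There is a corresponding formula for $v'_n$, with decreasing functions $\rho_n$. Pass to a subsequence along which the conditional probabilities converge almost surely and, by Helly's theorem, $\lambda_n\to\lambda$ and $\rho_n\to\rho$ everywhere. Then \eqref{walls} gives, almost surely,
\[
p\in\{0,\lambda(X_s)\},\qquad1-p\in\{0,\rho(X_s)\}.
\]
As $0<p<1$ with positive probability, there is an $x$ with $\lambda(x)=1-\rho(x)\in(0,1)$. On $\{X_s\ge x\}$ we have $1-p\le\rho(x)<1$, and so $p=\lambda(X_s)$. On $\{X_s\le x\}$ we have $p\le\lambda(x)<1$, and so $p=1-\rho(X_s)$. This proves the claim.

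Now let $s=\inf\{u:U\in\F_u\}$. Then $U\in\F_s$ by right-continuity. Also $s>0$, since $\PP(U\mid X_0)=P_{0,t}(X_0,(z,\infty))$ lies in $(0,1)$. As $u\uparrow s$, the pair $(X_u,\PP(U\mid\F_u))$ converges in probability to $(X_s,1_U)$. For an independent copy $(X',U')$, the claim therefore gives $(X_s-X'_s)(1_U-1_{U'})\ge0$ almost surely, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{process}]
Put $M_s=\E[\phi(X_1)\mid\F_s]$, which is an increasing function of $X_s$ by Lemma \ref{km}. Put $h_t=P_{t,1}\phi$. This function is strictly increasing: couple two solutions at their first meeting, and note that by \eqref{tube} they have positive probability of not meeting.

We first show that
\begin{equation}\label{order}
t<t'\quad\Longrightarrow\quad s(t,z)<s(t',z')\quad\text{for all rational }z,z'.
\end{equation}
Let $U=\{\hat Y_t>z\}$ and $U'=\{\hat Y_{t'}>z'\}$. By \eqref{four} and \eqref{tube}, both $U\setminus U'$ and $U'\setminus U$ have positive probability. The Markov property of $Y$ at $t'$ gives
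\[
\E[\phi(X_1)\mid U'\setminus U]>h_{t'}(z')\ge\E[\phi(X_1)\mid U\setminus U'].
\]
If $s(t',z')\le s=s(t,z)$, then both events belong to $\F_s$, so we may replace $\phi(X_1)$ by $M_s$. But by Lemma \ref{threshold}, the values of $M_s$ on $U$ are at least its values off $U$. This contradiction proves \eqref{order}.

By \eqref{order}, the intervals $(\inf_zs(t,z),\sup_zs(t,z))$ are disjoint for different $t$. So for all $t\in(0,1)$ outside a countable set, $s(t,z)=s(t)$ does not depend on $z$. Call such $t$ regular. For regular $t$, the variable $\hat Y_t$ is $\F_{s(t)}$-measurable. Let $g(z)$ be the essential supremum of $X_{s(t)}$ on $\{\hat Y_t\le z\}$. Lemma \ref{threshold} gives $g(\hat Y_t-)\le X_{s(t)}\le g(\hat Y_t+)$. Since $\hat Y_t$ is atomless, $X_{s(t)}=g(\hat Y_t)$. Therefore
\[
M_{s(t)}=\E[\phi(X_1)\mid\hat Y_t]=h_t(\hat Y_t).
\]

The martingales $M_s$ and $h_t(Y_t)$ are continuous in $L^2$, and by \eqref{four} so is $h_t(\hat Y_t)$. Put $u(s)=\E M_s^2$ and $v(t)=\E h_t(Y_t)^2$. These functions are continuous and increasing, and they agree at $0$ and $1$. Moreover $v$ is strictly increasing, because $h_t$ is injective and the transition laws of $Y$ are atomless. Define $\theta=v^{-1}\circ u$. For any $s$ and any regular $t$,
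\[
\E\big(M_s-h_t(\hat Y_t)\big)^2=|u(s)-u(s(t))|=|v(\theta(s))-v(t)|.
\]
Letting $t\to\theta(s)$ gives $M_s=h_{\theta(s)}(\hat Y_{\theta(s)})$ for every $s$.

Thus the atomless variable $\hat Y_{\theta(s)}$ is an increasing function of $X_s$. The argument with essential suprema used above gives $X_s=g_s(\hat Y_{\theta(s)})$ with $g_s$ increasing. If $g_s$ were constant on an interval then $X_s$, and hence $\hat Y_{\theta(s)}$, would have an atom. So $g_s$ is strictly increasing, and we can take $g_0,g_1$ to be the identity. The processes $X_s$ and $g_s(Y_{\theta(s)})$ are both Markov, and by \eqref{four} they have the same two-dimensional distributions. So all their finite-dimensional distributions agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Reflect the intermediate variable if necessary, and let $X$ be the ACD given by Lemma \ref{realize}. Apply Theorem \ref{process}, and put $t=\theta(1/2)$ and $g=g_{1/2}$. Then $\mu(dx)Q(x,dz)R(z,dy)$ is the law of $(Y_0,g(Y_t),Y_1)$. So \eqref{ck} holds for a dense set of $x$ and a dense set of $y$.

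By total positivity, $Q(x,\cdot)$ and $R(g(y),\cdot)$ are stochastically increasing in $x$ and $y$. Each identity in \eqref{ck} therefore extends to every point at which its right side is weakly continuous. For the second identity this is every point. For the first it is every point when $t>0$, by continuity of $P_{0,t}$ in total variation, and every continuity point of $g$ when $t=0$. Undoing the reflection replaces $g$ by $-g$.
\end{proof}

\end{document}
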